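\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{The Asymptotic Statistics of Vacuum Geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the typical vacuum moduli space in the ensemble of Abelian ${\cal N}=1$ quiver theories that Duncan, Gu, He and Zhou sampled for $n\le10$ nodes and $e\le n+4$ edges. Let $k=e-n\to\infty$. If $n$ is below an explicit multiple of $k$, the typical vacuum is a point. If $n/k\to\infty$, its dimension is asymptotic to $\log_2\min\{k,n^2/k^2\}$, and the probability that it is Calabi-Yau tends to zero. If $n/k^2\to\infty$, we obtain the limiting law of the dimension and the asymptotic degree, and show that the Hilbert series is almost never palindromic. The main tool is the sharp exponential rate at which a random $2\times\cdots\times2$ integer tensor of growing order has vanishing hyperdeterminant.
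\end{abstract}

\tableofcontents

\section{Introduction}

The classical vacua of a supersymmetric gauge theory form an affine variety, the vacuum moduli space (VMS) \cite{LT}. This variety has been computed for many individual theories, including the supersymmetric Standard Model \cite{GHJN,HJNSS}, and Hilbert series have been studied in bulk as data \cite{Bao}. A second line of work replaces individual theories by ensembles and asks what is typical \cite{Douglas,BBN}.

The two lines meet in the survey of Duncan, Gu, He and Zhou \cite{DGHZ}, who computed the VMS of over a million Abelian quiver theories with $n\le10$ nodes and $e\le n+4$ edges. They found that low dimension and low degree predominate. With superpotential coefficients in $\{-1,0,1\}$, $94.9\%$ of their Hilbert series were palindromic, which was their test for the Calabi-Yau property. With coefficients in $\{-5,\dots,5\}$ the figure was $99.9\%$. They also saw the proportion fall as $e-n$ increased. We know of no later work that determines these statistics outside the computed range.

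Which of these features survive when the theories become large? We answer this for the same ensemble and the same coefficient sets, with $k=e-n\to\infty$ and any number of nodes. The dimension stays bounded when $n=O(k)$. Once $n/k\to\infty$ it diverges logarithmically, and almost no vacuum is Calabi-Yau. The full statement is Theorem \ref{t:main}.

The proof leads to a question about random tensors: how likely is a multilinear form in $k$ pairs of variables, with bounded integer coefficients, to be singular? Sharp answers are known for random matrices \cite{Tik,JSS} and for double roots in one variable \cite{PSZ}. Ono and Swaminathan \cite{OS} recently showed that a form with $\pm1$ coefficients in a fixed number of variables is smooth with probability tending to one as the degree grows. In our problem the number of variables grows with the degree, and we have not found it treated elsewhere. Theorem \ref{t:det} gives the sharp exponential rate.

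Section \ref{s:pre} fixes the ensemble. In section \ref{s:vac} we identify the typical quiver and write down its vacuum. Section \ref{s:sing} treats singular multilinear forms. We derive the dimension, degree and Hilbert series statistics in section \ref{s:res} and conclude in section \ref{s:conc}.

\section{Preliminaries on the Ensemble}\label{s:pre}

We begin with the conventions of \cite{DGHZ}, which we use over $\C$.

\subsection{Quiver Theories}

A \textbf{quiver} is a connected directed multigraph with $n\ge2$ nodes and $e$ edges, in which every node has equal indegree and outdegree. Each node carries a $U(1)$ and each edge a field. Self-loops are called \textbf{adjoints}. A \textbf{minimal loop} is the product of the fields along a simple cycle of length at least two, multiplied by any subset of the adjoints at the nodes of that cycle.

Fix an integer $B\ge1$ and put $q=2B+1$. A \textbf{superpotential} $W$ is a nonzero combination of the minimal loops containing at least three fields, with coefficients in $\{-B,\dots,B\}$, taken up to overall sign. The \textbf{basic case} is $q=3$ and the \textbf{generic case} is $q=11$. The \textbf{VMS} $\M$ is the spectrum of the subalgebra of $\C[\text{fields}]/\langle\partial W\rangle$ generated by the minimal loops. Degree and Hilbert series refer to the embedding by these generators.

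\subsection{The Measure}

We choose the pair $(Q,W)$ uniformly, where $Q$ runs over isomorphism classes of quivers with given $(n,e)$. This is the measure behind the proportions $P(d)$ in \cite{DGHZ}. Throughout,
\[
k=e-n,\qquad \lambda=n/k,\qquad [k]=\{1,\dots,k\}.
\]
A statement holds \textbf{with high probability} (whp) if its probability tends to one as $k\to\infty$. The letters $c,C$ denote positive constants that may depend on $B$.

A Calabi-Yau cone is Gorenstein, hence Cohen-Macaulay, hence equidimensional at its apex. Stanley's theorem \cite{Stanley}, that a palindromic Hilbert numerator implies the Gorenstein property, applies to Cohen-Macaulay domains. The VMS need not be one, so we treat the two properties separately.

\subsection{An Illustrative Example}

Take $k=1$ and $n\ge4$ in the basic case. The cycle with one adjoint has four superpotentials, each giving a point. The figure-eight with a petal of length two has one superpotential, giving a line. Each of the other $b=\lfloor(n-3)/2\rfloor$ figure-eights has four superpotentials, of which two give a line and two a point. Hence
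\[
\Pb(\dim\M=1)=\frac{2b+1}{4b+5}.
\]
For $b=0,1,2,3$ this reproduces the entries $20\%$, $33.3\%$, $38.5\%$ and $41.2\%$ tabulated in \cite{DGHZ}.

\section{Parameterizing the Typical Vacuum}\label{s:vac}

The measure favours quivers with many minimal loops. We now find these quivers and their vacua.

\subsection{Necklaces}

A \textbf{bead} is a pair of directed paths, called \textbf{strands}, with the same initial and final nodes. A \textbf{necklace} consists of $j\ge1$ beads joined end to end in a circle, with $k-j$ adjoints placed at the junctions. A single cycle carrying $k$ adjoints also counts as a necklace, with $j=0$. A necklace has exactly $2^k$ minimal loops. At most four of them have only two fields, and none does if $j\ge3$.

\begin{lemma}\label{l:neck}
A quiver that is not a necklace has at most $\frac56 2^k$ minimal loops. Uniformly in $n$, the probability that $Q$ is not a necklace is at most $\exp(O(k\log k))\,q^{-2^k/6}$.
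\end{lemma}

\begin{proof}
Delete the adjoints and suppose that $n+j$ edges remain, with outdegrees $d_v$. The remaining graph is strongly connected. Each of its $N$ simple cycles gives at most $2^{k-j}$ minimal loops.

A \emph{selection} is a choice of one outgoing edge at every node. Since $\sum(d_v-1)=j$, there are $\prod d_v\le2^j$ selections, and at most $\frac34 2^j$ if some $d_v\ge3$. Each cycle $\gamma$ extends to a selection $s_\gamma$ containing no other cycle, by directing the other nodes along shortest paths to $\gamma$. So $N\le\prod d_v$, and we may assume that all $d_v\le2$. There are then $j$ branch nodes, joined by strands.

Suppose that the two strands leaving some branch node $v$ end at different branch nodes. If a selection is a cycle through all branch nodes, changing it at $v$ destroys this property. Thus at most $2^{j-1}$ cycles visit every branch node. For any other cycle $\gamma$, change $s_\gamma$ at a branch node off $\gamma$. The result contains $\gamma$ and at most one other cycle. It therefore differs from every $s_{\gamma'}$ and arises from at most two cycles. Hence $N+\frac12(N-2^{j-1})\le2^j$, that is, $N\le\frac56 2^j$.

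If there is no such $v$, the graph is a cycle or a circle of beads. In the second case an adjoint away from the junctions is missed by half the cycles, leaving at most $\frac34 2^k$ minimal loops. This proves the first claim.

Suppressing the nodes of outdegree one in $Q$ leaves at most $k$ nodes and $2k$ edges. So there are at most $\exp(O(k\log k))(n+1)^{2k-1}$ quivers. There is always a necklace, and for $n\ge k$ there are at least $\binom{n+k-1}{2k-1}/(k2^k)$. The ratio of the two counts is $\exp(O(k\log k))$. A quiver with $x$ admissible terms has $(q^x-1)/2$ superpotentials, and the second claim follows.
\end{proof}

\subsection{The Vacuum of a Necklace}

Call each bead and each adjoint a \textbf{direction}, and index the directions by $[k]$. For a bead let $y_i=(y_{i0},y_{i1})$ be the products of the fields along its strands. For an adjoint $\phi_i$ let $y_i=(1,\phi_i)$. The minimal loops are the entries of $y_1\otimes\cdots\otimes y_k$, multiplied by the cycle monomial if there are no beads. Thus $W$ is given by a multilinear form $F(y_1,\dots,y_k)$.

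The coefficients of $F$ are independent and uniform, conditioned on $F\ne0$ and on the vanishing of at most four prescribed coefficients. This conditioning multiplies probabilities by at most $q^5$, and we ignore it when bounding rare events.

A strand is \textbf{short} if it is a single edge and \textbf{long} otherwise. Write $\partial_{i\epsilon}=\partial/\partial y_{i\epsilon}$. Where some minimal loop is nonzero, the F-terms imply
\begin{equation}\label{e:F}
y_{i\epsilon}\,\partial_{i\epsilon}F=0\ \text{ for long strands }(i,\epsilon),\qquad
\partial_{i\epsilon}F=0\ \text{ for all other }(i,\epsilon).
\end{equation}
For adjoints we have used $F=0$, which follows from the F-term of any other edge. Conversely, a solution of \eqref{e:F} with finite adjoints lifts to a vacuum, by setting every field on a vanishing strand to zero. As a set, $\M$ is therefore the affine cone over the closure $\X\subset(\PP^1)^k$ of these solutions.

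A direction is \textbf{tight} if it is an adjoint or a bead with two short strands. It is \textbf{slack} if it is a bead with two long strands. Let $U$ and $\Lambda$ be the sets of tight and slack directions, and let $u=|U|$. Every bead that is not tight accounts for at least two nodes, so
\begin{equation}\label{e:tight}
k-u\le n/2 .
\end{equation}

A \textbf{face} of $(\PP^1)^k$ is obtained by fixing some of the $y_i$ at $(1,0)$ or $(0,1)$, and a \textbf{vertex} by fixing all of them. In a bead with exactly one short strand, give that strand the label $0$. A vertex is \textbf{standard} if $y_i=(1,0)$ for all $i\notin\Lambda$. In the affine chart centred at a standard vertex, $F$ becomes a multi-affine polynomial $f(x)$, and $\X$ is given by
\begin{equation}\label{e:chart}
f=0,\qquad \partial_if=0\ \ (i\in U),\qquad x_i\partial_if=0\ \ (i\notin U).
\end{equation}

When $\Lambda=[k]$ these equations also give the scheme structure. Indeed, every edge $a$ then meets a node of outdegree one. Charge conservation at that node forces any monomial with the gauge charge of the field $X_a$ to be divisible by $X_a$. The invariant part of the F-term ideal is therefore generated by the $X_a\partial W/\partial X_a$. So the coordinate ring of $\M$ is the Segre ring of $(\PP^1)^k$ modulo the linear forms $y_{i\epsilon}\partial_{i\epsilon}F$.

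\subsection{Note on the Shape of a Random Necklace}

\begin{lemma}\label{l:shape}
The following hold with high probability.
\begin{enumerate}
\item[(a)] If $\lambda$ is bounded, then $u/k$ is bounded away from zero.
\item[(b)] If $\lambda\to\infty$, then $|\Lambda|=k-o(k)$, and $\omega^{-1}\le(u+1)/(1+k/\lambda^2)\le\omega$ for any given $\omega\to\infty$.
\item[(c)] If $\lambda/k\to\infty$, then $\Lambda=[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:tight} we may assume $n\ge k/2$. Form an alphabet with one adjoint letter of weight $0$, and one bead letter of weight $1+a+b$ for each unordered pair $\{a,b\}$ of numbers of interior nodes. There are $\max\{1,\lceil w/2\rceil\}$ letters of weight $w$. The tight letters are those of weight at most one, and each weight has exactly one letter that is not slack.

Consider first a uniform word of length $k$ and weight $n$. Condition on all letters except those in positions $1$ and $i$, and let $w_i$ be the total weight of these two. The number of possible pairs is of order $(1+w_i)^3$. The first letter is tight with probability of order $(1+w_i)^{-2}$, and is not slack with probability of order $(1+w_i)^{-1}$. Therefore
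\[
\E\big[\mathbf 1_{1\in U}(1+w_i)^2\big]\le C,\qquad
\E\big[\mathbf 1_{1\notin\Lambda}(1+w_i)\big]\le C .
\]
Average over $i\ge2$ and use $\sum_{i\ge2}w_i\ge n$. This gives
\[
\E\,u\le Ck/(1+\lambda)^2,\qquad \E(k-|\Lambda|)\le Ck/(1+\lambda).
\]
Next split the positions into pairs and condition on the weight of each pair. The pairs become independent. By convexity, the expected number with a tight first letter is at least $ck/(1+\lambda)^2$. The inequalities of Markov and Chebyshev now give (a)--(c) for words.

Necklaces with at least three beads correspond to rotation classes of words with at least three beads, and all have equally many superpotentials. If $w^*$ is the number of words, then $w^*\ge2^{\lfloor k/2\rfloor}$, and at most $k\sqrt{w^*}$ words are periodic. Words with at most two beads are negligible: by (b) for words if $\lambda\to\infty$, and because there are only $k^{O(1)}$ of them if $\lambda$ is bounded. So the estimates transfer to these necklaces.

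Necklaces with at most two beads have $u\ge k-2$, which suffices for (a). They map at most two-to-one to rotation classes with $|\Lambda|\le2$: a beadless necklace is encoded by the gaps between its adjoints, using the non-slack letters. They carry no more superpotentials than other necklaces, so they are negligible in (b) and (c).
\end{proof}

\section{Singular Multilinear Forms}\label{s:sing}

A multilinear form in $k\ge1$ pairs of variables is \textbf{singular} if all its partial derivatives vanish at some point of $(\PP^1)^k$. For $k=0$ we take this to mean that the form is zero. For $k\ge2$ singularity is the vanishing of the hyperdeterminant, an absolutely irreducible polynomial of degree at least two \cite{GKZ}. Let $p_k$ be the probability of singularity when the coefficients are independent and uniform on $\{-B,\dots,B\}$.

\begin{theorem}\label{t:det}
As $k\to\infty$, we have $p_k=(2/q)^k\exp(O(\log^4k))$.
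\end{theorem}

For the lower bound, $F$ is singular at a given vertex exactly when $k+1$ prescribed coefficients vanish. Two vertices share at most two of these coefficients. By inclusion-exclusion, $p_k\ge q^{-1}(2/q)^k-(2/q)^{2k}$.

\subsection{Outline of the Method}

Write $f(x)=\sum_{S\subset[k]}\xi_Sx^S$, and let $\Delta$ be the closed unit disc. Exchanging $y_{i0}$ and $y_{i1}$ preserves the distribution. It therefore suffices to prove
\begin{equation}\label{e:goal}
\Pb\big(f=\nabla f=0\text{ somewhere in }\Delta^k\big)\le q^{-k}\exp(O(\log^4k)).
\end{equation}
We divide the candidate points into three kinds.
\begin{enumerate}
\item Points with few coordinates of appreciable size. They lie near a small set, and they give the main term.
\item Points without arithmetic structure. There $f$ and $\nabla f$ behave like continuous variables, and $k+1$ equations in $k$ unknowns are unlikely to be soluble.
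\item Points with arithmetic structure. We show that there are very few of them.
\end{enumerate}
This division, and the use of near-integer vectors to measure structure, follow Rudelson and Vershynin \cite{RV}. The count in the third step is in the spirit of the Erd\H os-Kahane argument \cite{PSS}, but rests on the tensor structure of the problem.

We fix the parameters
\begin{gather*}
K=92,\quad \eta=2^{-K}/52,\quad t_0=\Big\lceil\frac{\log(3k^3)}{\log(1+\eta)}\Big\rceil,\quad L_0=3^{t_0+1}k^3,\\
m=\lceil\log^3k\rceil,\quad\rho=k^{-3},\quad\kappa=\rho^4/15,\quad T=2L_0(8/\kappa)^s,
\end{gather*}
where $s$ is the least integer with $2^s>4L_0^2/\kappa^2$. Then $L_0=k^{O(1)}$, $s=O(\log k)$ and $T=\exp(O(\log^2k))=2^{o(m)}$. We assume that $k$ is large.

For $z\in\Delta$ put $\alpha(z)=(1,z)/\sqrt{1+|z|^2}$ and $\beta(z)=(-\bar z,1)/\sqrt{1+|z|^2}$. Let $w_0(x)=\bigotimes_i\alpha(x_i)$, and let $w_i(x)$ be the same product with $i$-th factor $\beta(x_i)$. These $k+1$ vectors are orthonormal. The form is singular at $x$ exactly when $\xi\cdot w_i(x)=0$ for all $i$, where the dot product is bilinear.

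Let $\mathcal G$ be the event that $|\xi\cdot(v_1\otimes\cdots\otimes v_k)|\le k$ for all unit vectors $v_i\in\C^2$. The supremum is at most twice the maximum over a $1/(2k)$-net in each factor, which has $(Ck)^{4k}$ points in all. Hoeffding's inequality gives $\Pb(\mathcal G^c)\le\exp(-ck^2)$, as in \cite{TS}. Changing one factor at a time shows that, on $\mathcal G$,
\begin{equation}\label{e:lip}
f\text{ singular at }x,\ \ \|x-y\|_\infty\le\gamma\quad\Longrightarrow\quad|\xi\cdot w_i(y)|\le Ck^2\gamma\ \text{ for all }i .
\end{equation}

\subsection{Sparse Points}

Call $x$ \textbf{sparse} if fewer than $4m$ of its coordinates have modulus at least $\rho$. Every sparse point is within $\rho$ of one of $\exp(O(m\log k))$ points $y$, each supported on a set $I$ of size $4m$.

For $i\notin I$ the vectors $w_i(y)$ have disjoint supports, so the variables $\xi\cdot w_i(y)$ are independent. For any unit vector $w$ and $\delta=C/k$, we have $\Pb(|\xi\cdot w|\le\delta)\le1/q$. If some $|w_S|>2\delta$, this follows by conditioning on the other coefficients. Otherwise the Berry-Esseen theorem, applied to the larger of $\re w$ and $\im w$, bounds the probability by $O(\delta)$.

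By \eqref{e:lip}, sparse points contribute at most $q^{-(k-4m)}\exp(O(m\log k))$ on $\mathcal G$. This is the bound in \eqref{e:goal}.

\subsection{Resonances}

For $I\subset[k]$, let $E_x(I)$ be the real vector space of arrays
\[
v_S=\re\Big(\theta_0x^S+\sum_{i\in I}\theta_i\,\partial_ix^S\Big),\qquad S\subset I,
\]
with complex $\theta_0,\theta_i$. Put $E_x=E_x([k])$. This space contains the real and imaginary parts of the $w_i(x)$.

For $I\subset I'$, an \textbf{$I$-slice} of an array on $I'$ is obtained by fixing $S\setminus I$. By the product rule, the $I$-slices of $v\in E_x(I')$ lie in $E_x(I)$. They span a space of dimension at most four, since each is the real part of a combination of the two complex arrays $x^S$ and $\sum_{i\in I}\theta_i\partial_ix^S$.

Let $\delta_i(z)$ be the contraction $v\mapsto(v_{S\cup\{i\}}-zv_S)_{S\not\ni i}$. Any $v\in E_x(I)$ is a sum of product tensors and their conjugates, and each of these product tensors has factor $(1,x_i)$ at all but at most one index. So for any four distinct indices in $I$,
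\begin{equation}\label{e:four}
\delta_{i_1}(x_{i_1})\,\delta_{i_2}(x_{i_2})\,\delta_{i_3}(\bar x_{i_3})\,\delta_{i_4}(\bar x_{i_4})\,v=0 .
\end{equation}

Write $\dd(v)$ for the Euclidean distance from $v$ to the integer lattice. An \textbf{$L$-resonance} is an array with $\|v\|\ge T$ and $\dd(v)\le L$. Let $D(x)$ be the least norm of a $k^3$-resonance in $E_x$, with $D(x)=\infty$ if there is none.

\begin{lemma}\label{l:gap}
Let $I_0\subset I$ consist of $4m$ indices with $|x_i|\ge\rho$. Every $L_0$-resonance $v\in E_x(I)$ has an $I_0$-slice of norm at least $2^{m/3}$.
\end{lemma}

\begin{proof}
Call an entry \emph{large} if $|v_S|\ge\frac12$ and \emph{medium} if $\frac\kappa2\le|v_S|<\frac12$. Since $\dd(v)\le L_0$, fewer than $2^s$ entries are medium.

Split $I_0$ into $m$ quadruples. For each quadruple, \eqref{e:four} gives relations whose sixteen coefficients have modulus in $[\rho^4,1]$. So from any $S$ we can move to some $S'\ne S$, differing from $S$ only in that quadruple, with $|v_{S'}|\ge\kappa|v_S|$. Running through $t$ quadruples, and at each one either staying or moving, produces $2^t$ distinct entries. If the starting entry is large and no medium entry is met, all of them are large.

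Let $I'$ be the union of the first $s$ quadruples and let $I''=I_0\setminus I'$. We claim that some $I'$-slice contains $2^s$ large entries. If some $|v_S|\ge\kappa^{-s}$, start from it. Otherwise there are at least $(T^2-L_0^2)\kappa^{2s}\ge64^s$ large entries, and they meet at least $4^s$ of the $I'$-slices. One of these slices has no medium entry, and we start there.

These $2^s$ large entries lie in distinct $I''$-slices, one of which has no medium entry. It therefore contains $2^{m-s}$ large entries, and has norm at least $2^{(m-s)/2-1}\ge2^{m/3}$.
\end{proof}

\begin{lemma}\label{l:id}
Let $x,x'\in\Delta^k$, $z\in E_x(\Gamma)$ and $z'\in E_{x'}(\Gamma)$. Suppose that twelve indices $i\in\Gamma$ satisfy both $|x_i-x_i'|\ge\gamma$ and $|x_i-\bar x_i'|\ge\gamma$. Then $\|z\|\le C\gamma^{-12}\|z-z'\|$.
\end{lemma}

\begin{proof}
Split the twelve indices into four triples. On these use, respectively, the pairs $(x_i,x_i')$, $(x_i,\bar x_i')$, $(\bar x_i,x_i')$ and $(\bar x_i,\bar x_i')$. The two contractions $\delta_i$ given by a pair form a basis of the dual of $\C^2$, with inverse of norm $O(1/\gamma)$. Hence $\|z\|\le C\gamma^{-12}\max\|\Pi z\|$, where $\Pi$ runs over the $2^{12}$ products of one contraction per index.

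In each triple, one member of the pair is used at least twice; say that it wins. If $x$ and $\bar x$ each win some triple, then $\Pi z=0$ by \eqref{e:four}. Otherwise one of them loses both its triples, so $x'$ and $\bar x'$ each win one and $\Pi z'=0$. In either case $\|\Pi z\|\le C\|z-z'\|$.
\end{proof}

\begin{lemma}\label{l:ess}
Let $v_1,\dots,v_d\in E_y$ and $\varepsilon_1,\dots,\varepsilon_d>0$ satisfy $\sum_a\|v_a\|/\varepsilon_a<D(y)$. Let $V$ be the volume of $\{\theta\in\R^d:\|\sum\theta_av_a\|\le T\}$. Then
\[
\Pb\big(|\xi\cdot v_a|\le\varepsilon_a\text{ for all }a\big)\le C^d\Big(V\prod_a\varepsilon_a+\exp(-ck^6)\Big).
\]
\end{lemma}

\begin{proof}
This is Esseen's method. Majorize the indicator by a product of Fej\'er kernels, and use $|\E\exp(2\pi i\,\xi\cdot v)|\le\exp(-c\,\dd(v)^2)$. The probability is at most
\[
C^d\prod_a\varepsilon_a\int_{|\theta_a|\le1/\varepsilon_a}\exp\Big(-c\,\dd\big(\textstyle\sum\theta_av_a\big)^2\Big)\,d\theta .
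\]
Each vector $v=\sum\theta_av_a$ in the integral has norm below $D(y)$, so $\|v\|<T$ or $\dd(v)>k^3$.
\end{proof}

\subsection{Unstructured Points}

Consider the points with $D(x)\ge\exp(3k^3)$. Put $\varepsilon=\exp(-k^3)$ and divide $\Delta^k$ into cells of side $\varepsilon$. In each cell that contains such a point, choose one and call it $y$. If $f$ is singular somewhere in the cell, Taylor's theorem gives
\[
|f(y)|\le C^k\varepsilon^2,\qquad|\partial_if(y)|\le C^k\varepsilon .
\]
Let $\tau=\max_i|\im y_i|$, attained at $i=l$.

If $\tau\le\varepsilon$, apply Lemma \ref{l:ess} to the $k+1$ linear forms $\re f(y)$ and $\re\partial_if(y)$. Their matrix on the coefficients $\xi_\emptyset,\xi_{\{i\}}$ is unitriangular, so $V\le(2T)^{k+1}$. The probability is at most $\exp(O(k^2))\varepsilon^{k+2}$, and there are at most $C^k\varepsilon^{-k}$ such cells.

If $t<\tau\le2t$ with $t\ge\varepsilon$, add the forms $\im\partial_if(y)$ for $i\ne l$ and the coefficients $\xi_{\{i,l\}}$. The matrix is again triangular, now with determinant $\pm\tau^{k-1}$. The probability is at most $\exp(O(k^2))\varepsilon^{k+2}(\varepsilon/t)^{k-1}$, and there are at most $C^k\varepsilon^{-k}(t/\varepsilon)^k$ such cells.

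In both cases the term $\exp(-ck^6)$ has been absorbed, since $\varepsilon^{2k+2}=\exp(-O(k^4))$. Summing over dyadic $t\le1$, these points contribute at most $\exp(O(k^2))\varepsilon\le\exp(-k^3/2)$.

\subsection{Structured Points}

It remains to treat points $x$ that are not sparse and have $D(x)<\exp(3k^3)$. Fix a set $I_0$ as in Lemma \ref{l:gap}, and a $k^3$-resonance $v^*\in E_x$ of norm $D(x)$. Let $V_x(I)\subset E_x(I)$ be the span of the $I$-slices of $v^*$. It has dimension at most four.

\paragraph{Choosing a scale.}
For $I\supset I_0$ and $k^3\le L\le L_0$, let $D(I,L)$ be the least norm of an $L$-resonance in $V_x(I)$. By Lemma \ref{l:gap}, some $I$-slice of $v^*$ is such a resonance, and
\[
2^{m/3}\le D(I,L)\le D(x).
\]
Start from $(I,L)=(I_0,L_0)$. Whenever some $K$-element set $\Gamma$ disjoint from $I$ has $D(I\cup\Gamma,L/3)>D(I,L)^{1+\eta}$, replace $(I,L)$ by $(I\cup\Gamma,L/3)$. This stops within $t_0$ steps, with $|I|=O(m)$ and $L\ge3k^3$.

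The \textbf{level} of $x$ is the power of two $D$ with $D\le D(I,L)<2D$ at the end. Put $R=(2D)^{1+\eta}$ and $\gamma=D^{-1/13}$. For every $K$-element set $\Gamma$ disjoint from $I$, there is now an array
\begin{equation}\label{e:res}
v\in V_x(I\cup\Gamma)\quad\text{with}\quad\dd(v)\le L/3,\quad D\le\|v\|\le R .
\end{equation}
The lower bound holds because, by Lemma \ref{l:gap}, one $I$-slice of $v$ is an $L$-resonance in $V_x(I)$.

\paragraph{Counting the points of level $D$.}
We claim that they are covered by $\gamma^{-k/3}$ polydiscs of radius $\gamma$.

We have $V_x(I'\cup\{i\})\subset V_x(I')\otimes\R^2$ for all $I'$ and $i\notin I'$. Adding one index at a time, we can therefore build an isometry $\Psi_x:\R^d\to V_x(I)$, with $d\le4$, from $|I|$ isometric matrices of size at most $8\times4$. This is the tensor-train parameterization; compare \cite{RSS}. Round these matrices to precision $c/(|I|R)$. The points of level $D$ fall into $D^{O(m)}$ classes, within each of which $I$, $L$ and $d$ are fixed and $\|\Psi_x-\Psi_{x'}\|\le1/R$.

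Fix a class, let $\Psi$ be the isometry of one member, and put
\[
Z=\{z\in\R^d:\|z\|\le R,\ \dd(\Psi z)\le L/2\}.
\]
For $z,z'\in Z$ we have $\dd(\Psi(z-z'))\le L$, so $\|z-z'\|<T$ or $\|z-z'\|\ge D$. Hence $Z$ is covered by $(3R/D)^4\le CD^{4\eta}$ balls of radius $T$.

Partition $[k]\setminus I$ into $K$-element sets and a remainder of size less than $K$. Fix one such set $\Gamma$. For $x$ in the class, take $v$ from \eqref{e:res} and write its $I$-slices as $\Psi_xz^S$, for $S\subset\Gamma$. Then $\dd(\Psi z^S)\le L/3+1$, so $z^S\in Z$. For each $a\le d$, the array $z_a=(z^S_a)_{S\subset\Gamma}$ is a linear combination of the $\Gamma$-slices of $v$, so it lies in $E_x(\Gamma)$. For some $a$ we have $\|z_a\|\ge D/2$.

Label $x$ by this $a$ and by the balls containing the $z^S$. There are at most $CD^{4\eta2^K}=C\gamma^{-1}$ labels. If $x$ and $x'$ have the same label, then $\|z_a-z_a'\|\le CT$. Since $C\gamma^{-12}T<D/2$, Lemma \ref{l:id} shows that $x_i$ is within $\gamma$ of $x_i'$ or $\bar x_i'$ for all but at most eleven $i\in\Gamma$. So the possible values of $(x_i)_{i\in\Gamma}$ are covered by $C\gamma^{-22}$ polydiscs per label, and by $C\gamma^{-23}$ in all.

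Multiplying over the sets $\Gamma$, and including the classes and the $O(m)$ other coordinates, gives
\[
(C\gamma^{-23})^{k/92}\,\gamma^{-O(m)}\le\gamma^{-k/3}
\]
polydiscs, as claimed.

\paragraph{The probability for one polydisc.}
Choose a point $y$ of level $D$ in the polydisc, so that $D(y)\ge D$. Let $P=\sum_iw_i(y)w_i(y)^*$, an orthogonal projection of rank $k+1$. Since $\re P\succeq P/2$, the matrix $\re P$ has orthonormal real eigenvectors $v_0,\dots,v_k\in E_y$ with eigenvalues at least $\frac12$. Thus
\[
|\xi\cdot v_a|^2\le2\,\xi^{\mathsf T}(\re P)\,\xi=2\sum_i|\xi\cdot w_i(y)|^2 .
\]
On $\mathcal G$, a singular point in the polydisc forces $|\xi\cdot v_a|\le k^3\gamma$ for all $a$, by \eqref{e:lip}. Lemma \ref{l:ess} bounds the probability of this by
\[
(CTk^3\gamma)^{k+1}+C^k\exp(-ck^6)\le\gamma^{2k/3}.
\]
Level $D$ therefore contributes at most $D^{-k/39}$. The sum over powers of two $D\ge2^{m/3-1}$ is at most $\exp(-ck\log^3k)$. This proves \eqref{e:goal} and Theorem \ref{t:det}. \qed

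\subsection{Singularities in Families}

Take a random form in $a+r$ pairs of variables. Let $\pi(a,r)$ be the probability that it is singular in the first $a$ pairs for every value of the last $r$. Put $q_r=q^{2^r}$, so that $\pi(0,r)=1/q_r$.

\begin{lemma}\label{l:fam}
For all $a\ge1$ and $r\ge0$, we have $\pi(a,r)\le Cq_r^{-5/4-ca}$.
\end{lemma}

\begin{proof}
Setting the last $r$ pairs equal to $(1,0)$ or $(0,1)$ gives $2^r$ independent forms. So $\pi(a,r)\le p_a^{2^r}$. By Theorem \ref{t:det}, this proves the claim for $a\ge a_0$, where $a_0$ is a constant.

For $a<a_0$, set the $j$-th of the last $r$ pairs equal to $(1,q^{2^{j-1}})$. The coefficients of the resulting form are independent and uniform on $q_r$ consecutive integers centred at zero. For $a=1$ it is singular with probability $q_r^{-2}$. For $a\ge2$ we use Pila's theorem \cite{Pila}: an irreducible affine hypersurface of degree $d$ in $N$ variables has $O_{N,d,\delta}(H^{N-2+1/d+\delta})$ integer points of size at most $H$, for each $\delta>0$. Applied to the hyperdeterminant, it bounds the probability by $Cq_r^{-4/3}$. It remains to take $c\le1/(12a_0)$.
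\end{proof}

\section{Statistical Results}\label{s:res}

A \textbf{zero face} is a face on which $F$ vanishes identically. Let $N_r$ be the number of zero faces of dimension $r$, and put
\[
\mu_r=\binom kr2^{k-r}q^{-2^r}.
\]
This is the mean of $N_r$ for independent coefficients. Let $r_0$ be the integer nearest to $\log_2(k\log_q2)$.

\begin{theorem}\label{t:main}
Fix $B\ge1$, let $k=e-n\to\infty$, and let $n\ge2$ depend on $k$.
\begin{enumerate}
\item[(i)] For every $n$,
\[
\Pb(\dim\M>0)\le(2/q)^k(q+1)^{n/2}\exp(O(\log^4k)).
\]
In particular, $\M$ is whp supported at one point if $n\le0.58k$ in the basic case, or $n\le1.37k$ in the generic case.
\item[(ii)] If $n=O(k)$, then whp $\dim\M=O(1)$.
\item[(iii)] If $n/k\to\infty$, then whp
\[
\dim\M=(1+o(1))\log_2\min\{k,\,n^2/k^2\},
\]
and $\M$ has an irreducible component of dimension at most two. Consequently the probability that $\M$ is Calabi-Yau, Gorenstein or Cohen-Macaulay tends to zero.
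\item[(iv)] If $n/k^2\to\infty$, then whp $\dim\M=r+1$, where $r\in\{r_0-1,r_0\}$ is the largest dimension of a zero face, and
\[
\Pb(\dim\M=r_0+1)=1-\exp(-\mu_{r_0})+o(1).
\]
Moreover, whp $\deg\M=(1+o(1))\,r!\,N_r$ and the numerator of the Hilbert series is not palindromic.
\end{enumerate}
\end{theorem}

By Lemma \ref{l:neck}, we may condition on $Q$ being a given necklace.

\subsection{Dimension}\label{s:dim}

Let $Y\subset\X$ be an irreducible closed subvariety of dimension $r$. Let $G$ be the set of directions $i$ for which both $\partial_{i0}F$ and $\partial_{i1}F$ vanish on $Y$. By \eqref{e:F}, $G$ contains $U$, and for each $i\notin G$ some $y_{i\epsilon}$ vanishes on $Y$. So $Y$ lies in a face with free directions $G$, and the restriction of $F$ to this face is singular along $Y$.

Taking $Y$ to be a point and summing over faces, Theorem \ref{t:det} gives
\[
\Pb(\X\ne\emptyset)\le q^5\sum_{G\supset U}2^{k-|G|}p_{|G|}\le(2/q)^u(2+2/q)^{k-u}\exp(O(\log^4k)).
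\]
The first two factors on the right equal $(2/q)^k(q+1)^{k-u}$. With \eqref{e:tight}, this proves (i).

For general $r$, choose $J\subset G$ with $|J|=r$ such that $Y$ projects onto $(\PP^1)^J$. The event of Lemma \ref{l:fam} then occurs for this face, with $a=|G|-r\ge\max\{u-r,0\}$. There are at most $4^k$ choices of the face and $J$. Since $a+1\ge(u+1)/(r+1)$,
\[
\Pb(\dim\X\ge r)\le C\,4^k\exp\Big(-c\,2^r\,\frac{u+1}{r+1}\Big).
\]
Put $\ell=\log_2(k/(u+1))$. It follows that whp
\begin{equation}\label{e:up}
\dim\X\le\ell+2\log_2(\ell+2)+C .
\end{equation}
Together with Lemma \ref{l:shape}(a), this proves (ii).

Now let $\lambda\to\infty$. By Lemma \ref{l:shape}(b) we may assume that $|\Lambda|=k-o(k)$ and $\ell=(1+o(1))\log_2\min\{k,\lambda^2\}$. Fix $J\subset\Lambda$ of size $r=\lfloor\ell-\log_2(2\log_2q)\rfloor$. There are $2^{|\Lambda|-r}$ faces with free directions $J$ through standard vertices.

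By \eqref{e:chart}, such a face lies in $\X$ if $f$ and the $\partial_if$ with $i\in U$ vanish on it. This asks that $(u+1)2^r$ coefficients be zero, and has probability at least $2^{-k/2}$. Different faces involve disjoint sets of coefficients, so whp one of them lies in $\X$. With \eqref{e:up}, this gives the dimension formula in (iii).

\subsection{The Calabi-Yau Property}

We keep $\lambda\to\infty$ and look for a small component. At a standard vertex, consider the event that
\begin{itemize}
\item $f(0)=0$, and $\partial_if(0)=0$ for $i\in U$;
\item $\partial_if(0)\ne0$ for $i\notin U$;
\item if $u\ge2$, the matrix $(\partial_i\partial_jf(0))_{i,j\in U}$ is invertible.
\end{itemize}
Near the vertex, \eqref{e:chart} then forces $x_i=0$ for $i\notin U$. If $u\ge2$, the inverse function theorem shows that the vertex is isolated in $\X$. If $u\le1$, the local dimension is at most one.

For $u\ge2$, the determinant of a symmetric matrix with zero diagonal is a nonzero form of degree $u$, of degree at most two in each entry. Fix one of its monomials, which involves at most $u$ entries. By the Combinatorial Nullstellensatz \cite{Alon}, whatever the other entries are, some admissible values of these make the determinant nonzero. So the whole event has probability at least $q^{-2u-1}(2/3)^k$.

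The event depends only on coefficients within Hamming distance two of the vertex. We can choose $2^{|\Lambda|}/k^{O(1)}$ standard vertices at mutual distance at least five, and their events are independent. The expected number that occur is at least $(4/3)^k2^{-o(k)}$, so whp one does.

Thus $\M$ has a component of dimension at most two, while $\dim\M\to\infty$. Every component of a cone passes through its apex, and a Cohen-Macaulay local ring is equidimensional. This completes (iii).

\subsection{Degree}

Now let $n/k^2\to\infty$. By Lemma \ref{l:shape}(c) we may assume $\Lambda=[k]$. The coefficients are then conditioned only on $F\ne0$, and $\X$ is a linear section of the Segre variety.

The count of zero faces is the classical count of constant subcubes of a random Boolean function (see \cite{Pip}). The choice of $r_0$ gives
\[
2^{k/\sqrt2}\le q_{r_0}\le2^{\sqrt2k},\qquad q_{r+1}=q_r^2 .
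\]
So $\mu_{r_0-1}$ and $\mu_{r_0-2}$ are exponentially large, while $\sum_{r>r_0}r!\,\mu_r\to0$.

An $r$-dimensional face meets at most $2^rk^r$ others of that dimension, and shares at most half its vertices with each. For $r_0-2\le r\le r_0$ we have $2^rk^rq_r^{-1/2}\to0$. Hence $\operatorname{Var}N_r\le(1+o(1))\mu_r$. The Chen-Stein bound \cite{AGG} gives
\[
|\Pb(N_r=0)-\exp(-\mu_r)|\le2^{r+1}k^rq_r^{-1/2}=o(1).
\]

Let $Y$ be an irreducible component of $\X$ of dimension $r$, and define $G$ and $a=|G|-r$ as in section \ref{s:dim}. For $i\notin G$, some $\partial_{i\epsilon}F$ is a unit at the generic point of $Y$, so $y_{i\epsilon}$ lies in the local ideal of $\X$. At that point, $\X$ therefore agrees as a scheme with its intersection with the face.

The components with $a=0$ are exactly the maximal zero faces. Each has multiplicity one and degree $r!$. Let $R_r$ be the total degree, with multiplicities, of the $r$-dimensional components with $a\ge1$. A face of dimension $r+a$ has degree $(r+a)!$. By the refined B\'ezout theorem \cite[\S12.3]{Fulton}, this bounds the total degree, with multiplicities, of the $r$-dimensional components of any linear section of it. For $r\ge r_0-1$, Lemma \ref{l:fam} gives
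\begin{align*}
\E R_r&\le\sum_{a\ge1}\binom kr\binom{k-r}a2^{k-r-a}(r+a)!\,\pi(a,r)\\
&\le C\,r!\,\mu_r\,q_r^{-1/4}\sum_{a\ge1}(k^2q_r^{-c})^a\ \le\ r!\,\mu_r\,q_r^{-1/4}.
\end{align*}

It follows that whp $\X$ has no component of dimension above $r_0$. Let $r$ be $r_0-1$ or $r_0$. If $\mu_r>k$, then whp $N_r\sim\mu_r$ and $R_r=o(r!\,N_r)$. If $\mu_r\le k$, then $\E R_r\to0$, so whp $R_r=0$. This proves the statements on dimension and degree in (iv).

\subsection{Hilbert Series}

Let $r=\dim\X$, and write the Hilbert series of $\M$ as $h(t)/(1-t)^{r+1}$. Then $h(1)=\deg\M>0$. If $h$ is palindromic, then $h'(1)=\frac12h(1)\deg h\ge0$. We show that whp $h'(1)<0$.

Cut $\X$ by $r-1$ general hyperplanes to obtain a one-dimensional scheme $\mathcal C$. Its Hilbert polynomial is
\[
\chi(\mathcal O_{\mathcal C}(j))=(j+1)h(1)-h'(1).
\]
Since $\mathcal C$ is a linear section of the Segre variety, it lies in a complete intersection curve $\mathcal C_0$ cut out by $k-1$ hyperplanes. The Koszul resolution of $\mathcal O_{\mathcal C_0}(k-1)$ involves only the bundles $\mathcal O(j,\dots,j)$ with $j\ge0$, which have no higher cohomology. So $H^1(\mathcal O_{\mathcal C_0}(k-1))=0$, and its quotient $H^1(\mathcal O_{\mathcal C}(k-1))$ vanishes too.

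Let $\nu$ be the number of irreducible components of $\X$ of dimension $r-1$. Each gives at least one isolated point of $\mathcal C$, so $h^0(\mathcal O_{\mathcal C}(k-1))\ge\nu$. Therefore
\[
h'(1)\le k\deg\M-\nu .
\]

Every maximal zero face is a component, so $\nu\ge N_{r-1}-2rN_r$. With high probability, $N_{r-1}\ge\mu_{r-1}/2$, $N_r\le k\mu_r$ and $\deg\M\le2\,r!\,k\mu_r$. Finally, $\mu_{r-1}/\mu_r\ge q_r^{1/2}/k$ is exponentially large in $k$, whereas $r!=\exp(o(k))$. Hence $h'(1)<0$, which completes the proof of Theorem \ref{t:main}. \qed

\section{Conclusions and Prospects}\label{s:conc}

The picture found in \cite{DGHZ} for small quivers persists only in part. The typical vacuum has bounded dimension when $n=O(e-n)$. When $n/(e-n)\to\infty$, as well as $e-n\to\infty$, its dimension diverges and the Calabi-Yau proportion tends to zero, for both the basic and the generic coefficients. For $n\gg(e-n)^2$ the degree diverges too, and the palindromic proportion also tends to zero. The cause is the missing couplings: each zero face of the coefficient array is a flat branch, and such branches occur in many dimensions at once.

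Our results are asymptotic. The constants in section \ref{s:sing} are very large, so they give no numerical information in the range $e-n\le4$ and do not conflict with the published data. We have not located the exact ratio $n/k$ at which positive dimension first appears, nor determined the scheme structure of the point in Theorem \ref{t:main}(i). It would also be interesting to treat the measure that gives all quivers equal weight, under which necklaces are no longer favoured.

\end{document}
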